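\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\nt}{\mathrel{\hat\to}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\im}{Im}

\title[Pole cancellation functions via Green's identity]{A short proof of the characterization of Jordan chains by pole cancellation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borogovac and Luger proved that each Jordan chain of length $\ell$ of the representing relation of an operator valued generalized Nevanlinna function $Q$ yields a strong pole cancellation function of order at least $\ell$ of the form $(Q(z)+S)^{-1}\vec p(z)$, with $\vec p$ a polynomial. We give a simpler proof: two solutions of one linear equation are subtracted, and the difference is estimated by Green's identity. Neither the resolvent formula for the inverse function nor a spectral function is needed.
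\end{abstract}

\maketitle

\section{Introduction}

This note is about reading off the Jordan chains of a self-adjoint relation in a Pontryagin space from the boundary behaviour of an associated operator function. The answer is known from work of M.~Borogovac and A.~Luger \cite{BoLu}. Our aim is to reach it, in full generality, by a more elementary route.

A finite dimensional case shows what to expect. Let $Q(z)=\Gamma_0^+(A-z)^{-1}\Gamma_0$ with an invertible matrix $\Gamma_0$, and let $x_0,\dots,x_{\ell-1}$ be a Jordan chain of the matrix $A$ at $\alpha$. The polynomial $x(z)=\sum_{j<\ell}(z-\alpha)^jx_j$ satisfies $(A-z)x(z)=-(z-\alpha)^\ell x_{\ell-1}$. Therefore
$$
\vec\eta(z):=Q(z)^{-1}\Gamma_0^+x(z)=-(z-\alpha)^\ell\,\Gamma_0^{-1}x_{\ell-1}
$$
vanishes to order $\ell$ at $\alpha$, although $Q(z)\vec\eta(z)$ has a non-zero limit. Functions with this behaviour are called \textit{pole cancellation functions}.

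For a generalized Nevanlinna function $Q$ in the sense of Krein and Langer \cite{KL} the eigenvalue $\alpha$ may be embedded in the spectrum, and only non-tangential limits are available. Moreover, $\alpha$ may be a generalized zero of $Q$ at the same time. The scalar case is treated in \cite{L,HL}, and partial results for matrix and operator functions were obtained in \cite{BL,B,DLS,Lu2}. In \cite{BoLu} it was finally shown that a formula of the above type always works, once a suitable self-adjoint constant $S$ has been added to $Q$.

The proof in \cite{BoLu} starts from a Krein type formula for the resolvent of the relation $\widehat A$ representing $-Q^{-1}$. Two lemmas of resolvent calculus then express $\vec\eta$ through $\widehat A$, and the strong convergence $(z-\alpha)(\widehat A-z)^{-1}\to0$, which is stated there without proof, is applied. The constant $S$ is taken from a proof in \cite{Lu2}.

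Here all of this is replaced by one linear equation, \eqref{T} below. Both the Jordan chain and the candidate $\vec\eta$ provide solutions of it. Their difference is $(z-\alpha)^\ell$ times a solution with fixed data, and Green's identity shows that such a solution is $o(|z-\alpha|^{-1})$. The same identity produces $S$. No result of \cite{BoLu} or \cite{Lu2} is assumed; see Remark \ref{history} for the origin of the tools.

Section \ref{prel} recalls the standard facts that we use and introduces the equation. The easy implication, from pole cancellation functions to Jordan chains, is in Section \ref{easy}. The main theorems are proved in Section \ref{hard}. Two examples and a summary close the paper.

\section{Preliminaries}\label{prel}

Let $(\cH,(\cdot,\cdot))$ be a Hilbert space. The class $\mathcal N_\kappa(\cH)$ of \textit{generalized Nevanlinna functions} consists of the $\mathcal L(\cH)$-valued functions $Q$, meromorphic in $\mathbb C\setminus\mathbb R$, for which $Q(\overline z)=Q(z)^*$ and the kernel
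$$
N_Q(z,w)=\frac{Q(z)-Q(w)^*}{z-\overline w}
$$
has $\kappa$ negative squares on the upper half plane $\mathbb C^+$. We call $Q$ \textit{regular} if $Q(\gamma)$ is boundedly invertible for some $\gamma\in\mathbb C^+$. Three standard facts will be quoted. The first two are already needed to state the results.

\begin{proposition}\label{facts}
\begin{enumerate}
\item[(i)] {\rm(\cite{KL,HSW})} Every $Q\in\mathcal N_\kappa(\cH)$ has a minimal realization
\begin{equation}\label{rep}
Q(z)=Q(z_0)^*+(z-\overline{z_0})\Gamma^+\Gamma_z,\qquad
\Gamma_z:=\big(I+(z-z_0)(A-z)^{-1}\big)\Gamma,
\end{equation}
unique up to unitary equivalence. Here $A$ is a self-adjoint relation in a Pontryagin space $(\cK,[\cdot,\cdot])$, the set $\varrho(A)$ contains all but finitely many non-real points, $z_0\in\varrho(A)\cap\mathbb C^+$, and $\Gamma\in\mathcal L(\cH,\cK)$. Minimality means that the vectors $\Gamma_z\vec h$, $z\in\varrho(A)$, $\vec h\in\cH$, span a dense subspace of $\cK$.
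\item[(ii)] {\rm(\cite{Lu1})} If $Q$ is regular, then $Q(z)$ is boundedly invertible for all but finitely many non-real $z$, and $\widehat Q:=-Q^{-1}\in\mathcal N_\kappa(\cH)$.
\item[(iii)] {\rm(\cite[Section 1.4]{ADRS})} An isometric linear relation between Pontryagin spaces with dense domain and dense range extends to a bounded unitary operator.
\end{enumerate}
\end{proposition}

From now on a minimal realization is fixed, and $Q$ is defined on $\varrho(A)$ by \eqref{rep}. The resolvent identity gives the usual formulas
\begin{equation}\label{ids}
(z-z_0)(A-z_0)^{-1}\Gamma_z=\Gamma_z-\Gamma,\qquad
(z-w)\Gamma_{\overline w}^+\Gamma_z=Q(z)-Q(w).
\end{equation}

The eigenvalues of the \textit{representing relation} $A$ are the \textit{generalized poles} of $Q$. For regular $Q$, the generalized poles of $\widehat Q$ are the \textit{generalized zeros} of $Q$. A \textit{Jordan chain} at $\alpha$ consists of vectors $x_0\ne0,x_1,\dots,x_{\ell-1}$ such that $(x_j,\alpha x_j+x_{j-1})\in A$ for $0\le j<\ell$, where $x_{-1}:=0$.

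We norm $\cK$ by $\|f\|^2=[f,f]+2\|P_-f\|^2$, where $P_-$ projects onto the negative part of a fundamental decomposition, and write $\wto$ for weak convergence. Since $P_-$ has finite rank,
\begin{equation}\label{P}
f_n\wto0\ \text{ and }\ [f_n,f_n]\to0\qquad\text{imply}\qquad\|f_n\|\to0 .
\end{equation}

Let $\cT$ be the set of all $(f,f',\vec h,\vec k)\in\cK\times\cK\times\cH\times\cH$ which solve
\begin{equation}\label{T}
\Gamma_{\overline w}^+(f'-wf)=\vec k-Q(w)\vec h\qquad\text{for all }w\in\varrho(A).
\end{equation}
This is a weakly closed linear space. One may think of $f'$ as a differential expression applied to $f$, and of $\vec h,\vec k$ as the Dirichlet and Neumann data of $f$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] $(\Gamma_z\vec h,\,z\Gamma_z\vec h,\,\vec h,\,Q(z)\vec h)\in\cT$ for $z\in\varrho(A)$ and $\vec h\in\cH$.
\item[(b)] $(f,f',0,\vec k)\in\cT$ if and only if $(f,f')\in A$ and $\vec k=\Gamma^+(f'-\overline{z_0}f)$.
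\item[(c)] If $\alpha\in\mathbb R$ and $(f,\alpha f,0,0)\in\cT$, then $f=0$.
\item[(d)] Any $F=(f,f',\vec h,\vec k)$ and $G=(g,g',\vec m,\vec n)$ in $\cT$ satisfy Green's identity
$$
[f',g]-[f,g']=(\vec k,\vec m)-(\vec h,\vec n).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) is the second formula in \eqref{ids}, and (c) is minimality. For (b) put $v=f'-\overline{z_0}f$. The adjoint of the first formula in \eqref{ids}, at $z=\overline w$, gives
$$
\Gamma_{\overline w}^+(f'-wf)=\Gamma^+v+(w-\overline{z_0})\Gamma_{\overline w}^+\big((A-\overline{z_0})^{-1}v-f\big).
$$
By minimality this is constant in $w$ exactly when $f=(A-\overline{z_0})^{-1}v$, that is, when $(f,f')\in A$. The constant is then $\Gamma^+v$.

Both sides in (d) are skew-Hermitian forms in $F$ and $G$. If $G$ is as in (a) with $z=z_0$, they agree by \eqref{T} for $F$ at $w=\overline{z_0}$. Subtracting such elements from $F$ and $G$, we may thus assume $\vec h=\vec m=0$. Then (d) follows from (b) and the symmetry of $A$.
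\end{proof}

\section{Jordan chains and pole cancellation functions}

Throughout, $\alpha\in\mathbb R$, and $z\nt\alpha$ means that $z\to\alpha$ within a sector $|z-\alpha|\le C\im z$. The following definition, with its labels, is that of \cite[Definitions 3.1 and 3.2]{BoLu}.

\begin{definition}\label{pcf}
Let $\vec\eta$ be an $\cH$-valued function defined at the points of $\mathbb C^+$ near $\alpha$, and holomorphic if $\ell>1$. It is a \textit{pole cancellation function of $Q$ at $\alpha$ of order at least $\ell$} if, for $0\le j<\ell$ and $z\nt\alpha$,
\begin{itemize}
\item[\bf(D)] $\vec\eta^{\,(j)}(z)\wto0$,
\item[\bf(E)] $(Q(z)\vec\eta(z))^{(j)}$ has a weak limit $\vec\eta_j$, and $\vec\eta_0\neq0$,
\item[\bf(F)] $\partial_z^j\partial_{\overline z}^j\big(N_Q(z,z)\vec\eta(z),\vec\eta(z)\big)$ stays bounded.
\end{itemize}
It is called \textit{strong} if in addition, for $0\le j<\ell$,
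\begin{itemize}
\item[\bf(F$_s$)] $\partial_z^j\partial_{\overline w}^j\big(N_Q(z,w)\vec\eta(z),\vec\eta(w)\big)$ has a limit as $z,w\nt\alpha$.
\end{itemize}
\end{definition}

Given $\vec\eta$, we write $v_j(z):=\frac1{j!}(\Gamma_z\vec\eta(z))^{(j)}$ and $v_{-1}:=0$. By \eqref{ids},
\begin{equation}\label{gram}
\frac1{i!\,j!}\,\partial_z^i\partial_{\overline w}^j\big(N_Q(z,w)\vec\eta(z),\vec\eta(w)\big)=[v_i(z),v_j(w)].
\end{equation}

\subsection{From pole cancellation functions to Jordan chains}\label{easy}

This direction is \cite[Theorem 3.3]{BoLu}. The main theorems do not depend on it; we include it to make the characterization complete.

\begin{theorem}\label{suff}
Let $\vec\eta$ be a pole cancellation function of $Q$ at $\alpha$ of order at least $\ell$. Then the weak limits $x_j$ of $v_j(z)$ as $z\nt\alpha$ exist for $0\le j<\ell$ and form a Jordan chain of $A$ at $\alpha$. If $\vec\eta$ is strong, the limits exist in norm.
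\end{theorem}

\begin{proof}
Lemma \ref{basic}(a) with $\vec h=\vec\eta(z)$, differentiated $j$ times, gives
$$
\Big(v_j,\ zv_j+v_{j-1},\ \tfrac1{j!}\vec\eta^{\,(j)},\ \tfrac1{j!}(Q\vec\eta)^{(j)}\Big)\in\cT .
$$
Assume inductively that $v_{j-1}(z)\wto x_{j-1}$, and let $z_n\nt\alpha$. Suppose that $\|v_j(z_n)\|\to\infty$, and divide the quadruple by this norm. By {\bf(D)}, {\bf(E)} and Lemma \ref{basic}(c), the unit vectors $e_n=v_j(z_n)/\|v_j(z_n)\|$ have $0$ as their only weak cluster point. By {\bf(F)} and \eqref{gram}, $[e_n,e_n]\to0$. This contradicts \eqref{P}.

So $v_j$ is bounded along every such sequence. Each weak cluster point $x_j$ satisfies $(x_j,\alpha x_j+x_{j-1},0,\vec\eta_j/j!)\in\cT$, and by Lemma \ref{basic}(c) there is only one. Lemma \ref{basic}(b) yields the chain relations, and $\vec\eta_0\ne0$ forces $x_0\neq0$. Under {\bf(F$_s$)}, \eqref{P} applies to $v_j(z_n)-v_j(w_n)$ whenever $z_n,w_n\nt\alpha$, so the convergence is in norm.
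\end{proof}

\subsection{From Jordan chains to pole cancellation functions}\label{hard}

We turn to the main results, Theorems \ref{main} and \ref{final}.

\begin{theorem}\label{main}
Let $Q\in\mathcal N_\kappa(\cH)$ be regular, with minimal realization \eqref{rep}, and suppose that $\alpha\in\mathbb R$ is not a generalized zero of $Q$. Let $x_0,\dots,x_{\ell-1}$ be a Jordan chain of $A$ at $\alpha$, let $\vec d\in\cH$, and put
$$
x(z):=\sum_{j=0}^{\ell-1}(z-\alpha)^jx_j,\qquad
\vec p(z):=(z-\overline{z_0})\Gamma^+x(z)+(z-\alpha)^\ell\vec d .
$$
Then $\vec\eta(z):=Q(z)^{-1}\vec p(z)$ is a strong pole cancellation function of $Q$ at $\alpha$ of order at least $\ell$.
\end{theorem}

The choice $\vec d=0$ gives \cite[Theorem 3.5]{BoLu}. The choice $\vec d=-\Gamma^+x_{\ell-1}$ gives a polynomial $\vec p$ of degree less than $\ell$. In all cases the chain can be recovered from $\vec\eta$, as in \cite[Corollary 3.6]{BoLu}.

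\begin{corollary}\label{back}
In Theorem $\ref{main}$, for $0\le i,j<\ell$, the vector $v_j(z)$ tends to $x_j$ in norm and the expression \eqref{gram} tends to $[x_i,x_j]$ as $z,w\nt\alpha$.
\end{corollary}

We need two lemmas. The first restates the hypothesis on $\alpha$, and the second is the estimate on which everything rests.

\begin{lemma}\label{zero}
Let $Q$ be regular. Then $\alpha$ is not a generalized zero of $Q$ if and only if $(f,\alpha f,\vec h,0)\in\cT$ implies $f=0$ and $\vec h=0$.
\end{lemma}

\begin{proof}
Let $\widehat A$ and $\widehat\Gamma_z$ belong to any minimal realization of $\widehat Q$. Let $z,w$ range over the non-real points of $\varrho(A)\cap\varrho(\widehat A)$ at which $Q$ is boundedly invertible. This set is dense in $\mathbb C$, which suffices for minimality and for \eqref{T}. We have
$$
Q(w)^*N_{\widehat Q}(z,w)Q(z)=N_Q(z,w).
$$
So by \eqref{ids} and Proposition \ref{facts}(iii) there is a unitary $U$ with $U\Gamma_z=\widehat\Gamma_zQ(z)$, and hence $\Gamma_{\overline w}^+=Q(w)\widehat\Gamma_{\overline w}^+U$. Consequently $(f,\alpha f,\vec h,0)\in\cT$ means that
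$$
(\alpha-w)\widehat\Gamma_{\overline w}^+Uf=-\vec h\qquad\text{for all }w.
$$
By Lemma \ref{basic}(b) for $\widehat Q$, such an $\vec h$ exists exactly when $(Uf,\alpha Uf)\in\widehat A$. Finally, $f=0$ forces $\vec h=0$.
\end{proof}

\begin{lemma}\label{estimate}
Let $Q$ be regular, let $\alpha$ not be a generalized zero of $Q$, and fix $y\in\cK$ and $\vec c\in\cH$. If $z_n\nt\alpha$ and $(f_n,\,z_nf_n+y,\,\vec h_n,\,\vec c\,)\in\cT$, then
$$
|z_n-\alpha|\,\big(\|f_n\|+\|\vec h_n\|\big)\to0 .
$$
\end{lemma}

\begin{proof}
Put $r_n=\|f_n\|+\|\vec h_n\|$. If the claim fails, then along a subsequence $r_n\im z_n\ge\varepsilon>0$, so $r_n\to\infty$. Passing to a further subsequence, we may assume that $e_n:=f_n/r_n\wto e$ and $\vec g_n:=\vec h_n/r_n\wto\vec g$. Since
\begin{equation}\label{scaled}
\big(e_n,\ z_ne_n+y/r_n,\ \vec g_n,\ \vec c/r_n\big)\in\cT,
\end{equation}
we get $(e,\alpha e,\vec g,0)\in\cT$. Thus $e=0$ and $\vec g=0$ by Lemma \ref{zero}. Green's identity, with $F$ and $G$ both equal to \eqref{scaled}, now gives
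$$
[e_n,e_n]=\frac{\im\big((\vec c,\vec g_n)-[y,e_n]\big)}{r_n\im z_n}\longrightarrow0 .
$$
Hence $\|e_n\|\to0$ by \eqref{P}. Equation \eqref{T} for \eqref{scaled}, at a point $w=\gamma$ where $Q(\gamma)$ is boundedly invertible, then shows that $\|\vec g_n\|\to0$. But $\|e_n\|+\|\vec g_n\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$ and Corollary $\ref{back}$]
Write $t=z-\alpha$, $y=x_{\ell-1}$ and $\vec c=\vec d+\Gamma^+y$. Summing the chain relations with weights $t^j$ gives $(x(z),\,zx(z)-t^\ell y)\in A$. By Lemma \ref{basic}(a) and (b), the space $\cT$ therefore contains
\begin{gather}
\big(\Gamma_z\vec\eta(z),\ z\Gamma_z\vec\eta(z),\ \vec\eta(z),\ \vec p(z)\big),\notag\\
\big(x(z),\ zx(z)-t^\ell y,\ 0,\ \vec p(z)-t^\ell\vec c\,\big).\label{chain}
\end{gather}
Subtract and divide by $t^\ell$. The result is $(f,\,zf+y,\,\vec h,\,\vec c\,)\in\cT$, where $f=t^{-\ell}(\Gamma_z\vec\eta(z)-x(z))$ and $\vec h=t^{-\ell}\vec\eta(z)$. Lemma \ref{estimate} yields
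\begin{equation}\label{small}
\|\Gamma_z\vec\eta(z)-x(z)\|+\|\vec\eta(z)\|=o\big(|z-\alpha|^{\ell-1}\big)\qquad\text{as }z\nt\alpha.
\end{equation}

This estimate may be differentiated. Indeed, if $|z-\alpha|\le C\im z$, then the circle $|\zeta-z|=\frac12\im z$ lies in the sector $|\zeta-\alpha|\le(2C+1)\im\zeta$. By Cauchy's inequality on this circle, the $j$-th derivatives of $\Gamma_z\vec\eta(z)-x(z)$ and $\vec\eta(z)$ are $o(|z-\alpha|^{\ell-1-j})$. Thus, in norm,
$$
v_j(z)\to x_j\quad\text{and}\quad\vec\eta^{\,(j)}(z)\to0\qquad(0\le j<\ell).
$$
This is {\bf(D)}, and together with \eqref{gram} it gives {\bf(F)}, {\bf(F$_s$)} and the corollary. The limits in {\bf(E)} exist because $Q\vec\eta=\vec p$ is a polynomial. Finally, \eqref{chain} at $z=\alpha$ reads $(x_0,\alpha x_0,0,\vec p(\alpha))\in\cT$, so $\vec\eta_0=\vec p(\alpha)\neq0$ by Lemma \ref{basic}(c).
\end{proof}

It remains to drop the two assumptions on $Q$. The next result is \cite[Theorem 3.12]{BoLu}.

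\begin{theorem}\label{final}
Let $Q\in\mathcal N_\kappa(\cH)$, and suppose that $A$ has a Jordan chain of length $\ell$ at $\alpha\in\mathbb R$. Then there are $S=S^*\in\mathcal L(\cH)$ and an $\cH$-valued polynomial $\vec p$ of degree less than $\ell$ such that $\vec\eta(z)=(Q(z)+S)^{-1}\vec p(z)$ is a strong pole cancellation function of $Q$ at $\alpha$ of order at least $\ell$.
\end{theorem}

\begin{proof}
Fix $s>\|Q(z_0)\|$. Let $P$ be the orthogonal projection onto the closure of the linear space
$$
\cM_s:=\{\vec m\in\cH:\ (g,\alpha g,\vec m,-s\vec m)\in\cT\text{ for some }g\in\cK\},
$$
and put $S:=sI+P$. As $S\ge sI$, the operator $Q(z_0)+S$ is boundedly invertible. So $Q+S$ is regular, and it has a minimal realization with the same $A$ and $\Gamma$.

Let $(f,\alpha f,\vec h,0)$ solve \eqref{T} for $Q+S$, that is, let $(f,\alpha f,\vec h,-S\vec h)\in\cT$. For every $\vec m\in\cM_s$, Green's identity gives
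$$
0=(S\vec h,\vec m)-(\vec h,s\vec m)=(P\vec h,\vec m).
$$
Hence $P\vec h=0$. But then $S\vec h=s\vec h$, so $\vec h\in\cM_s$ and $\vec h=P\vec h=0$. By Lemma \ref{basic}(c) also $f=0$. According to Lemma \ref{zero}, $\alpha$ is not a generalized zero of $Q+S$.

Now apply Theorem \ref{main} to $Q+S$ with $\vec d=-\Gamma^+x_{\ell-1}$. The resulting $\vec\eta$ also serves for $Q$, because $N_{Q+S}=N_Q$ and, by {\bf(D)}, the term $S\vec\eta$ does not affect the limits in {\bf(E)}.
\end{proof}

\begin{remark}\label{history}
The theorems above and the formula for $\vec\eta$ are due to Borogovac and Luger \cite{BoLu}, whose proof is the closest earlier work. The later papers \cite{B24,B25} give algorithms for polynomial and rational matrix functions.

The tools used here have a history as well. The space $\cT$ is a form of the boundary relation whose Weyl function is $Q$, and Lemma \ref{basic} is familiar in that theory, see \cite{DHMS,BDHS}. The operator $U$ in Lemma \ref{zero} expresses the known link between the realizations of $Q$ and $\widehat Q$, cf.\ \cite{Lu1} and \cite[Lemma 3.8]{BoLu}. Convergence criteria of the type \eqref{P} were applied to these questions in \cite{BL}. Arguments with normalized approximate eigensequences are standard for spectral points of type $\pi_+$, see \cite{AJT}. The idea of adding a constant $S$ comes from \cite{Lu2}, and we claim no novelty for our choice of it.

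Our contribution is the direct passage from the subtraction \eqref{chain} to the estimate \eqref{small}. Lemma \ref{estimate} takes over the role of the limit $(z-\alpha)(\widehat A-z)^{-1}\to0$ in \cite{BoLu}. It treats $\vec\eta$ and $\Gamma_z\vec\eta$ together, so that neither has to be computed.
\end{remark}

\subsection{Examples}

The first example shows the effect of $S$, and the second explains the projection $P$.

\begin{example}
The function
$$
Q(z)=\begin{pmatrix}z&1\\1&-1/z\end{pmatrix}\in\mathcal N_0(\mathbb C^2)
$$
has a minimal realization in $\cK=\mathbb C^2$ with $(A-z)^{-1}=\operatorname{diag}(0,-1/z)$ and $\Gamma_z=\operatorname{diag}(1,-1/z)$. At $\alpha=0$, the eigenvector $x_0=(0,1)^\top$ and $\vec d=-\Gamma^+x_0$ give $\vec p=(0,1)^\top$.

Here $0$ is also a generalized zero, since $(f,0,\vec h,0)\in\cT$ for $f=(1,-1)^\top$ and $\vec h=(1,0)^\top$. Indeed, $Q(z)^{-1}\vec p=\frac12(1,-z)^\top$ violates {\bf(D)}. For real $s\neq0$, however,
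$$
\vec\eta(z)=(Q(z)+sI)^{-1}\vec p=\frac{z}{sz^2+(s^2-2)z-s}\begin{pmatrix}-1\\z+s\end{pmatrix}
$$
tends to $0$, and $\Gamma_z\vec\eta(z)\to x_0$.
\end{example}

\begin{example}
By Green's identity the spaces $\cM_s$, $s\in\mathbb R$, are mutually orthogonal. If $\cH$ is separable, then $P=0$ for all but countably many $s$, so $S$ can be taken to be scalar.

In general a scalar shift need not remove the generalized zero. Let $\cH$ have an orthonormal basis $(\vec e_s)_{s\in\mathbb R}$, and define $Q\in\mathcal N_0(\cH)$ by $Q(z)\vec e_s=\frac{z-s}{1+sz}\vec e_s$. Then $Q(i)=iI$, so each $Q+sI$ is regular. The function
$$
(Q(z)+sI)\vec e_s=\frac{(1+s^2)z}{1+sz}\,\vec e_s
$$
is a pole cancellation function of $-(Q+sI)^{-1}$ at $0$. By Theorem \ref{suff}, $0$ is a generalized zero of $Q+sI$ for every real $s$.
\end{example}

\section{Conclusions}

Equation \eqref{T}, Green's identity and the finiteness of the negative index, in the form \eqref{P}, account for both directions of the characterization in \cite[Theorem 4.1]{BoLu}.

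\begin{theorem}
For $Q\in\mathcal N_\kappa(\cH)$, $\alpha\in\mathbb R$ and $\ell\in\mathbb N$ the following are equivalent.
\begin{itemize}
\item[\bf I] The representing relation of $Q$ has a Jordan chain of length $\ell$ at $\alpha$.
\item[\bf II] $Q$ has a pole cancellation function at $\alpha$ of order at least $\ell$.
\item[\bf III] $Q$ has a strong pole cancellation function at $\alpha$ of order at least $\ell$.
\item[\bf IV] $Q$ has a function as in {\bf III} of the form $(Q(z)+S)^{-1}\vec p(z)$, where $S=S^*\in\mathcal L(\cH)$ and $\vec p$ is a polynomial of degree less than $\ell$.
\end{itemize}
\end{theorem}

Indeed, {\bf I}$\Rightarrow${\bf IV} is Theorem \ref{final}, the implications {\bf IV}$\Rightarrow${\bf III}$\Rightarrow${\bf II} are trivial, and {\bf II}$\Rightarrow${\bf I} is Theorem \ref{suff}.

\end{document}
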